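\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Exact minimax rates for the classification of\\ Ornstein--Uhlenbeck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
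We determine, up to constants, the minimax excess risk for classifying Ornstein--Uhlenbeck paths with $s$-H\"older time-dependent drifts from $n$ labelled trajectories. For equally likely classes with drift separation at least $\Delta$, it is
\[
\frac{r_n^2}{\Delta\vee r_n}\,\log\Bigl(e+\frac{\Delta}{r_n}\wedge\frac1\Delta\Bigr),
\qquad r_n=n^{-s/(2s+1)}.
\]
No ordering, sign or spectral condition is imposed on the drifts. The logarithm disappears at fixed separation and is necessary at intermediate separation. A plug-in classifier attains the rate without knowledge of $s$ or $\Delta$. We also find the exact rates for ordered drifts, for constant drifts and for unequal class probabilities. The main tool is a small-ball inequality with polynomial weights on the second Wiener chaos.
\end{abstract}

\section{Introduction}

In supervised classification a label is predicted from a feature with the help of $n$ labelled examples, and a rule is judged by how far its error probability exceeds the Bayes error. This excess risk can be much smaller than the error made in estimating the model if the posterior probability is rarely close to $1/2$, see Mammen and Tsybakov (1999)~\cite{MT} and Audibert and Tsybakov (2007)~\cite{AT}.

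Such fast rates are known in a few models where the feature is a trajectory. Write $r_n=n^{-s/(2s+1)}$. In the Gaussian white noise model with separation $\Delta$, Gadat, Gerchinovitz and Marteau (2020)~\cite{GGM} identify the rate $r_n\wedge r_n^2/\Delta$ up to logarithmic factors. For compactly supported space-dependent drifts, Ella-Mintsa (2026)~\cite{EM} gives an upper bound $r_n^2\log^4n$ and a lower bound $r_n^2$.

The work closest to ours is that of Meng and Rei\ss{} (2026)~\cite{MR} on the Ornstein--Uhlenbeck (OU) model
\begin{equation}\label{eq:model}
\mathrm dX_t=b_Y(t)X_t\dd t+\mathrm dW_t,\qquad X_0=0,\qquad Y\in\{0,1\}.
\end{equation}
For equally likely classes and $s$-H\"older drifts, they bound the excess risk of a plug-in rule by a multiple of
\begin{equation}\label{eq:MR}
r_n(\log n)^{1+\frac{s}{2s+1}}\;\wedge\;\frac{r_n^2}{D_0}(\log n)^{2+\frac{2s}{2s+1}}.
\end{equation}
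They assume that $a=b_1-b_0$ is nonnegative and Lipschitz with $\int a\ge D_0$, and that $\psi=a'+b_1^2-b_0^2$ has one sign. For negative $\psi$, a spectral-ratio parameter, which dominates $\sup|\psi|/\inf|\psi|$, must be at most a constant $\rho_0$. They give no minimax lower bound.

We remove these assumptions and find the minimax rate over essentially the whole range of separations (Theorem~\ref{thm:main}). At fixed separation it is $r_n^2$, with no logarithm. On the class of~\cite{MR}, both logarithms in~\eqref{eq:MR} can be deleted (Corollary~\ref{cor:MR}). However, the white noise rate $r_n\wedge r_n^2/\Delta$ is not attainable in general: for $\Delta=n^{-\alpha}$ with $0<\alpha<s/(2s+1)$, every classifier loses a factor $\log n$. For constant drifts we prove the rate $\Delta/n$ seen in the simulations of~\cite{MR} (Theorem~\ref{thm:const}). For unequal class probabilities the rate is $r_n^2$ or $r_n^{3/2}$, with an explicit transition between the two (Theorem~\ref{thm:prior}).

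The logarithm has a simple origin. If $a$ is a bump on a short interval starting at $t_0>0$, the log-likelihood ratio is close to $X_{t_0}\int a\dd W$. This is a product of independent normal variables, whose density has a logarithmic pole at the decision boundary. Smoothness forces a narrow bump to be low, so the effect is confined to small separations.

From~\cite{MR} we take the second-chaos description of the log-likelihood ratio and the factorized form of its kernel. The logarithmic pole also appears there, in an example with discontinuous drifts. Small-ball bounds for Gaussian quadratic forms have a long history, see Carbery and Wright (2001)~\cite{CW}, G\"otze, Naumov, Spokoiny and Ulyanov (2019)~\cite{GNSU} and Choudhary and Kuchibhotla (2026)~\cite{CK}. Our version depends on the location of the ball and carries a polynomial weight. The weight lets us control the margin event and the estimation error jointly, which avoids the logarithms that arise when they are bounded separately.

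Section~\ref{sec:setting} describes the problem. Sections~\ref{sec:const} and~\ref{sec:inhomo} state the results for constant and time-dependent drifts, and Section~\ref{sec:proof} proves them. The drift estimators are constructed in the Appendix.

\section{The classification problem}\label{sec:setting}

\subsection{The model}
We consider~\eqref{eq:model} on $[0,1]$. The label is independent of the Brownian motion $W$, and $\pi=\PP(Y=1)\in(0,1)$ is known. Put $\gamma=\log(\pi/(1-\pi))$. The sample $\cS_n$ consists of $n$ independent copies of $(X,Y)$. All drifts are measurable and bounded in modulus by a known $R>0$. For $s,L>0$ and $k=\lceil s\rceil-1$ let
\[
\Sigma=\bigl\{f\in C^k([0,1]):\ \|f\|_\infty\le R,\ |f^{(k)}(t)-f^{(k)}(t')|\le L|t-t'|^{s-k}\text{ for all }t,t'\bigr\}.
\]
A fixed horizon $T$ reduces to this case. Indeed, $T^{-1/2}X_{Tt}$ has drift $Tb_Y(Tt)$, so $(R,L)$ becomes $(RT,LT^{s+1})$.

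The law $\PP_b$ of the process with drift $b$ has the Girsanov density
$p_b=\exp(\int bX\dd X-\frac12\int b^2X^2\dd t)$
with respect to the Wiener measure $\W$. Set $\ell=\log(p_{b_1}/p_{b_0})$. The posterior probability is $\eta=(1+e^{-\ell-\gamma})^{-1}$ and the Bayes classifier is $\Phi^*=\one(\ell+\gamma\ge0)$. The plug-in classifier $\widehat\Phi$ replaces $b_0,b_1$ in $\ell$ by estimators. The excess risk and the minimax risk over a set $\cB$ of drift pairs are
\[
\cE(\Phi)=\PP(\Phi(X)\ne Y\mid\cS_n)-\PP(\Phi^*(X)\ne Y),\qquad
\cM_n(\cB)=\inf_\Phi\sup_{(b_1,b_0)\in\cB}\E[\cE(\Phi)],
\]
where the infimum runs over all classifiers built from $\cS_n$.

\smallskip\noindent\textbf{Notations.}
We write
\[
a=b_1-b_0,\quad \bar b=\frac{b_0+b_1}2,\quad \|f\|^2=\int_0^1tf(t)^2\dd t,\quad
D=\int_0^1a(t)\dd t,\quad D_1=\int_0^1ta(t)\dd t.
\]
The $L^p$ norm of a random variable is $\|\cdot\|_p$. Positive constants $c,C$, and those hidden in $\asymp$, depend only on $R,\pi$ and, where smoothness is assumed, on $s,L$. They may change from line to line.

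\subsection{Representation of the excess risk}
The variance $v_b(t)=\E_bX_t^2=\int_0^t\exp(2\int_{t'}^tb)\dd t'$ satisfies
\begin{equation}\label{eq:var}
e^{-2R}t\le v_b(t)\le e^{2R}t,\qquad\text{so}\qquad
\mathrm{KL}(\PP_b,\PP_{b'})=\frac12\int(b-b')^2v_b\asymp\|b-b'\|^2.
\end{equation}
Thus $\|a\|$ is the statistical distance between the classes, and we use it to measure separation. Its largest possible value is $\sqrt2R$.

We have $\cE(\Phi)=\int|\pi p_{b_1}-(1-\pi)p_{b_0}|\one(\Phi\ne\Phi^*)\dd\W$ and $\sqrt{p_{b_0}p_{b_1}}=p_{\bar b}\exp(-\frac18\int a^2X^2\dd t)$. Therefore
\begin{equation}\label{eq:excess}
\cE(\Phi)=2\sqrt{\pi(1-\pi)}\;\E_{\bar b}\Bigl[\sinh\Bigl(\frac{|\ell+\gamma|}2\Bigr)\,e^{-\frac18\int a^2X^2\dd t}\,\one(\Phi\ne\Phi^*)\Bigr].
\end{equation}
Under $\PP_{\bar b}$ the process $\bar W_t=X_t-\int_0^t\bar bX$ is a Brownian motion, and $\ell=\int aX\dd\bar W$ is centred.

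\section{Results for constant drifts}\label{sec:const}

Let $\pi=1/2$ and $\cB_{\rm c}(\Delta)=\{(b_1,b_0)\in[-R,R]^2:b_1-b_0=\Delta\}$, where $\Delta>0$. On this class $\ell=\frac\Delta2(X_1^2-1-2\bar b\int X^2\dd t)$, so the Bayes rule depends only on $\bar b$.

\begin{lem}\label{lem:estconst}
For constant drifts there are estimators $\hat b_i\in[-R,R]$ with $\E(\hat b_i-b_i)^2\le C/n$.
\end{lem}

\begin{thm}[Minimax rate, constant drifts]\label{thm:const}
Let $\widetilde\Phi=\one\bigl(X_1^2-1\ge(\hat b_0+\hat b_1)\int_0^1X_t^2\dd t\bigr)$ with these estimators. For $n\ge1$ and $0<\Delta\le2R$ we have $\E[\cE(\widetilde\Phi)]\le C\Delta/n$ on $\cB_{\rm c}(\Delta)$. For $0<\Delta\le R$,
\[
\cM_n(\cB_{\rm c}(\Delta))\asymp\Delta/n.
\]
\end{thm}

\begin{rem}
The rule $\widetilde\Phi$ uses the order of the drifts but not $\Delta$, and it equals the plug-in rule whenever $\hat b_1>\hat b_0$. On the class $\{b_1-b_0\ge\Delta_0\}$ of~\cite[Section~3]{MR}, it improves the bound $(\log n)^3/(n\Delta_0)$ to $1/n$, uniformly in $\Delta_0$.
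\end{rem}

\section{Results for time-inhomogeneous drifts}\label{sec:inhomo}

The margin condition holds with exponent one for every pair of distinct H\"older drifts.

\begin{prop}\label{prop:margin}
Let $\pi=1/2$ and let $b_0\ne b_1$ belong to $\Sigma$. For $0<\eps\le1/4$,
\[
\PP\Bigl(\Bigl|\eta(X)-\frac12\Bigr|\le\eps\Bigr)\le\frac{C\eps}{\|a\|}\log\Bigl(e+\frac{\|a\|}\eps\wedge\frac1{\|a\|}\Bigr).
\]
\end{prop}

From the estimators we need only boundedness and a second moment.

\begin{lem}\label{lem:est}
There are estimators $\hat b_0,\hat b_1$, bounded by $R$ and not depending on $s$ or $L$, such that $\E\|\hat b_i-b_i\|^2\le Cr_n^2$ whenever $b_i\in\Sigma$.
\end{lem}

In this section $\widehat\Phi$ is the plug-in classifier built from any such estimators. Define
\[
\cB(\Delta)=\{(b_1,b_0)\in\Sigma^2:\|a\|\ge\Delta\},\qquad
\cB_+(d)=\{(b_1,b_0)\in\Sigma^2:a\ge0,\ D_1\ge d\}.
\]
Our main result is the following.

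\begin{thm}[Minimax rate, time-inhomogeneous drifts]\label{thm:main}
Let $\pi=1/2$ and $s,R,L>0$. There are $n_0$ and $C_0$, depending only on $s,R,L$, such that for $n\ge n_0$
\begin{align}
\cM_n(\cB(\Delta))&\asymp\Psi_n(\Delta):=\frac{r_n^2}{\Delta\vee r_n}\log\Bigl(e+\frac\Delta{r_n}\wedge\frac1\Delta\Bigr),
&&0\le\Delta\le\sqrt2R-C_0r_n,\label{eq:main}\\
\cM_n(\cB_+(d))&\asymp\frac{r_n^2}{d\vee r_n},&&0\le d\le R-C_0r_n.\label{eq:ordered}
\end{align}
The classifier $\widehat\Phi$ satisfies both upper bounds for all $n\ge1$ and all $\Delta,d\ge0$.
\end{thm}

The classes are empty for $\Delta>\sqrt2R$ and $d>R$. For $\Delta\asymp n^{-\alpha}$, the rate in~\eqref{eq:main} is
\[
r_n^2\quad(\alpha=0),\qquad
\frac{r_n^2\log n}{\Delta}\quad\Bigl(0<\alpha<\frac s{2s+1}\Bigr),\qquad
r_n\quad\Bigl(\alpha\ge\frac s{2s+1}\Bigr).
\]

\begin{cor}\label{cor:MR}
Let $\pi=1/2$. Consider the pairs in $\Sigma^2$ that satisfy the assumptions of~\cite{MR} listed after~\eqref{eq:MR}. On this class,
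\[
\E[\cE(\widehat\Phi)]\le C(1+\rho_0)\Bigl(r_n\wedge\frac{r_n^2}{D_0}\Bigr).
\]
If $s>1$ and $D_0\le R/2$, its minimax risk is at least $cr_n^2$ for large $n$.
\end{cor}

Meng and Rei\ss{} remark that the margin exponent one may fail when $\pi\ne1/2$. The next theorem gives the effect on the risk. No separation is needed.

\begin{thm}[Minimax rate, unequal class probabilities]\label{thm:prior}
Let $\pi\ne1/2$. For all sufficiently large $n$,
\[
\cM_n(\Sigma^2)\asymp
\begin{cases}r_n^2,&R<|\gamma|,\\ r_n^{3/2},&R\ge|\gamma|,\end{cases}
\]
and $\widehat\Phi$ attains these rates.
\end{thm}

\section{Proof strategy and key lemmas}\label{sec:proof}

We introduce a number $\chi$ that measures how far $\ell+\gamma$ is from a homogeneous quadratic form in two Gaussian variables. Section~\ref{ssec:eig} bounds $\chi$ from below. Section~\ref{ssec:ball} proves the weighted small-ball inequality, and Section~\ref{ssec:upper} deduces the upper bounds. The lower bounds are proved in Section~\ref{ssec:lower}.

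We repeatedly use hypercontractivity~\cite[Chapter~5]{Janson}: on Gaussian polynomials of degree at most $k$, and on their $L^2$ closure, the norms $\|\cdot\|_p$ and $\|\cdot\|_2$ are equivalent for $1\le p<\infty$, with constants depending only on $k$ and $p$.

\subsection{Wiener chaos decomposition and eigenvalue analysis}\label{ssec:eig}

Put $\omega(t)=\exp(-\int_0^t\bar b)\in[e^{-R},e^R]$ and $F=a/\omega^2$. Under $\PP_{\bar b}$ we have $X_t=\omega(t)^{-1}\int_0^t\omega\dd\bar W$. Hence $\ell$ is the double Wiener--It\^o integral of the kernel
\[
A(t,t')=\tfrac12\,\omega(t)\,\omega(t')\,F(t\vee t').
\]
Let $\mu_k$ be the eigenvalues of the integral operator $A$ on $L^2([0,1])$, ordered by decreasing modulus and padded with zeros if necessary. Then, with independent standard normal variables $\xi_k$,
\begin{equation}\label{eq:chaos}
\ell=\sum_{k\ge1}\mu_k(\xi_k^2-1),\qquad
\sigma^2:=\sum_k\mu_k^2=\frac12\int a^2v_{\bar b}\asymp\|a\|^2.
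\end{equation}
Define
\[
\chi=|\mu_1+\mu_2-\gamma|+\Bigl(\sum_{k\ge3}\mu_k^2\Bigr)^{1/2},\qquad s'=s\wedge1.
\]

\begin{lem}\label{lem:eig}
\begin{enumerate}
\item[(i)] If $b_0,b_1\in\Sigma$ and $\gamma=0$, then $\chi\ge c\|a\|^{1+1/s'}$.
\item[(ii)] If $b_0,b_1\in\Sigma$ and $|\gamma|>R$, then $\chi\ge c$.
\item[(iii)] If $a\ge0$ and $\gamma=0$, then $\|a\|^2\chi\ge cD_1^3$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b_0,b_1\in\Sigma$, the function $F$ is $s'$-H\"older with constant $C$. Let $\Omega=\max F-\min F\le C$. We claim that
\begin{equation}\label{eq:osc}
\|a\|\le C(|D|+\Omega),\qquad|\mu_1+\mu_2-D/2|\le C\Omega,\qquad|\mu_3|\ge c\,\Omega^{1+1/s'}.
\end{equation}
The number $F_0=D/\int\omega^2$ is a weighted mean of $F$, so $|F-F_0|\le\Omega$. This gives the first inequality. The operator $A_0$ with kernel $\frac12F_0\omega(t)\omega(t')$ has rank at most one and spectrum $\{0,D/2\}$, and $\zeta:=\|A-A_0\|_{\rm op}\le C\Omega$. Thus $|\mu_2|\le\zeta$, $|\mu_1|\ge|D|/2-\zeta$, and $\mu_1$ is within $\zeta$ of $0$ or of $D/2$. In either case $|\mu_1-D/2|\le3\zeta$, which gives the second inequality.

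For the third, let $\Omega>0$. By the intermediate value theorem there are $t_1<t_2<t_3<t_4$ at which $F$ moves from one extreme value to the other in three equal steps. One of $|F(t_3)|,|F(t_4)|$ is at least $\Omega/6$, and we call that point $t_3$. With $E=(\one(i\le j))_{i,j\le3}$,
\[
M:=\bigl(F(t_i\vee t_j)\bigr)_{i,j\le3}
=E\operatorname{diag}\bigl(F(t_1)-F(t_2),\,F(t_2)-F(t_3),\,F(t_3)\bigr)E^\top.
\]
So the smallest singular value of $M$ is at least $c\Omega$. Take intervals $J_i\subset[0,1]$ of length $h$ containing $t_i$, and define $S:\R^3\to L^2([0,1])$ by $Sx=\sum_ix_i\one_{J_i}/(h\omega)$. Then $\|S\|_{\rm op}^2\le C/h$, and the entries of $2S^*AS-M$ are at most $Ch^{s'}$ in modulus. If $h$ is a small multiple of $\Omega^{1/s'}$, the smallest singular value of $S^*AS$ is therefore at least $c\Omega$. It is also at most $\|S\|_{\rm op}^2|\mu_3|$. This proves~\eqref{eq:osc}.

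(i) Fix a small $c_1>0$. If $\Omega\ge c_1\|a\|$, use the bound on $\mu_3$. Otherwise the first two inequalities give $|\mu_1+\mu_2|\ge c\|a\|$, which suffices because $\|a\|\le\sqrt2R$.

(ii) Since $|D|\le2R$, we have $\chi\ge\max\{|\gamma|-R-C\Omega,\ c\,\Omega^{1+1/s'}\}\ge c$.

(iii) Let $G(t)=\int_0^tt'a(t')\dd t'$. The kernel $A$ is nonnegative, so we may restrict the triple integral for $\operatorname{tr}A^3$ to $t_1<t_2<t_3$. This gives
\[
\operatorname{tr}A^3\ge c\iiint_{t_1<t_2<t_3}a(t_2)a(t_3)^2=c\int Ga^2.
\]
By Cauchy--Schwarz, $D_1^{3/2}=\frac32\int\sqrt{G(t)}\,ta(t)\dd t\le\frac32(\int Ga^2)^{1/2}$. Finally,
\[
\operatorname{tr}A^3=(\mu_1+\mu_2)(\mu_1^2-\mu_1\mu_2+\mu_2^2)+\sum_{k\ge3}\mu_k^3\le\tfrac32\sigma^2\chi.\qedhere
\]
\end{proof}

\subsection{A weighted small-ball inequality}\label{ssec:ball}

\begin{prop}\label{prop:ball}
Let $Z=\sum_k\lambda_k(\xi_k^2-1)$ with $|\lambda_1|\ge|\lambda_2|\ge\cdots$ and $\sum_k\lambda_k^2=1$. For $z\in\R$ put
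\[
\tau=\Bigl(\sum_{k\ge3}\lambda_k^2\Bigr)^{1/2},\qquad\kappa=|\lambda_1+\lambda_2+z|+\tau.
\]
Let $P\ge0$ lie in the sum of the Wiener chaoses of order at most $12$, with $\|P\|_2\le1$. For $\eps>0$ set $B=\E[P\,\one(|Z-z|\le\eps)]$. Then, with a universal constant $C$,
\begin{enumerate}
\item[(a)] $B\le C\sqrt\eps$;
\item[(b)] $B\le C\eps\,(1\wedge\kappa)^{-9}$;
\item[(c)] $B\le C\eps\log\bigl(e+1/(\eps\vee\kappa)\bigr)$ if $z=0$.
\end{enumerate}
\end{prop}

Step~1 of the proof uses integration by parts with a regularized denominator, as in Nourdin and Poly (2013)~\cite{NP}. The Laplace transform argument in Step~2 is also known, cf.\ Poly (2019)~\cite{Poly}.

\begin{proof}
It suffices to treat finitely many Gaussian variables. In general, complete $(\xi_k)$ to a basis of the Gaussian space, condition $P$ and $Z$ on finite sets of coordinates that contain $\xi_1,\xi_2$, renormalize, and apply Fatou's lemma with $2\eps$ in place of $\eps$. Changing the signs of $Z$ and $z$, we may also assume $\beta:=\lambda_1+\lambda_2+z\ge0$.

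\emph{Step 1: integration by parts.} Put
\[
\Gamma=\sum_k\lambda_k^2\xi_k^2,\qquad P_1=\sum_k\lambda_k\xi_k\,\partial_kP,\qquad Q=|PZ-P_1|+2P.
\]
We have $|P_1|\le|\nabla P|\sqrt\Gamma$, $\E|\nabla P|^2\le12$ and $\E\Gamma=1$. By hypercontractivity, $\|Q\|_p\le C_p$ for every finite $p$.

For $x>0$ consider the vector field $V=P\,(\lambda_k\xi_k)_k/(\Gamma+x)$. Since $|\sum_k\lambda_k^3\xi_k^2|\le\Gamma$,
\[
|\langle\xi,V\rangle-\operatorname{div}V|
=\Bigl|\frac{PZ-P_1}{\Gamma+x}+\frac{2P\sum_k\lambda_k^3\xi_k^2}{(\Gamma+x)^2}\Bigr|\le\frac Q{\Gamma+x}.
\]
Let $h(u)=\int_{-\infty}^u\one(|w-z|\le\eps)\dd w$, so that $0\le h(u)\le2\eps\one(u\ge z-\eps)$. The Gaussian identity $\E\langle\nabla h(Z),V\rangle=\E[h(Z)(\langle\xi,V\rangle-\operatorname{div}V)]$ yields
\[
\E\Bigl[P\,\one(|Z-z|\le\eps)\frac\Gamma{\Gamma+x}\Bigr]\le\eps\,\E\Bigl[\frac{Q\,\one(Z\ge z-\eps)}{\Gamma+x}\Bigr].
\]
Define $H(y)=\E[Q\,\one(\Gamma\le y,\ Z\ge z-\eps)]\le C$. Using $1\le\one(\Gamma\le x)+2\Gamma/(\Gamma+x)$ and Fubini's theorem, we obtain
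\begin{equation}\label{eq:BH}
B\le H(x)+2\eps\int_0^\infty\frac{H(y)}{(x+y)^2}\dd y.
\end{equation}

\emph{Step 2: bounds on $H$.} We show that for $0<y\le1$
\begin{align}
H(y)&\le C\sqrt y,\label{eq:H1}\\
H(y)&\le Cy&&\text{if }|\lambda_2|\ge1/10,\label{eq:H2}\\
H(y)&\le C(1\wedge\kappa)^{-9}y^{9/8}&&\text{if }\eps\le\kappa/4.\label{eq:H3}
\end{align}
Deleting any two indices leaves a sum of squares of at least $\tau^2$, so $\sum_{i<j<k}\lambda_i^2\lambda_j^2\lambda_k^2\ge\tau^4/6$. Keeping only the cubic terms in the product below gives
\begin{equation}\label{eq:Laplace}
\PP(\Gamma\le y)\le e\,\E e^{-\Gamma/y}=e\Bigl(\prod_k(1+2\lambda_k^2/y)\Bigr)^{-1/2}\le Cy^{3/2}\tau^{-2}.
\end{equation}
Next, $Q^2\le2(PZ-P_1)^2+8P^2$. The conditional expectation of the right side, given $\xi_1$ or given $(\xi_1,\xi_2)$, is a nonnegative polynomial of bounded degree and bounded mean in at most two variables. By equivalence of norms in finite dimension, it is at most $C$ on the ball of radius $10$.

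If $|\lambda_2|\ge1/10$, then $\{\Gamma\le y\}\subset\{\xi_1^2+\xi_2^2\le100y\}$, and conditioning on $(\xi_1,\xi_2)$ gives~\eqref{eq:H2}. If $\lambda_1^2\ge1/4$, then $\{\Gamma\le y\}\subset\{\xi_1^2\le4y\}$, and conditioning on $\xi_1$ gives~\eqref{eq:H1}. If $\lambda_1^2<1/4$, then $\tau^2>1/2$, and~\eqref{eq:H1} follows from~\eqref{eq:Laplace} and Cauchy--Schwarz.

By H\"older's inequality, \eqref{eq:H3} follows once we show
\[
\PP(\Gamma\le y,\ Z\ge z-\eps)\le C(1\wedge\kappa)^{-10}y^{5/4}.
\]
If $\tau\ge y^{1/8}$, use~\eqref{eq:Laplace}. If $\beta\le\tau<y^{1/8}$, then $\kappa\le2y^{1/8}$ and the bound is trivial. In the remaining case $\tau<y^{1/8}$ and $\beta\ge\kappa/2$. Put $Z'=\sum_{k\ge3}\lambda_k(\xi_k^2-1)$. On the event in question,
\[
\sqrt{y(\xi_1^2+\xi_2^2)}+Z'\ \ge\ \lambda_1\xi_1^2+\lambda_2\xi_2^2+Z'=Z-z+\beta\ \ge\ \kappa/4.
\]
The left side has $L^{10}$ norm at most $C(\sqrt y+\tau)\le Cy^{1/8}$, so Markov's inequality gives the bound.

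\emph{Step 3: conclusion.} Part (a) follows from~\eqref{eq:BH} with $x=\eps$ and~\eqref{eq:H1}. For (b) with $\eps\le\kappa/4$, let $x\downarrow0$ and use~\eqref{eq:H3}. For $\eps>\kappa/4$ use $B\le1$.

If $\kappa\ge1/2$, then (c) follows from (b). If $z=0$ and $\kappa<1/2$, then $\lambda_1^2\ge3/8$ and $|\lambda_2|\ge|\lambda_1|-1/2>1/10$, so~\eqref{eq:H2} applies. The choice $x=\eps$ gives $B\le C\eps\log(e+1/\eps)$, which settles the case $\eps>\kappa/4$. For $\eps\le\kappa/4$ let $x\downarrow0$ and use both~\eqref{eq:H2} and~\eqref{eq:H3}:
\[
B\le C\eps\Bigl(\int_0^{\kappa^{72}}\kappa^{-9}y^{-7/8}\dd y+\int_{\kappa^{72}}^1\frac{\mathrm dy}y+1\Bigr)\le C\eps\log\frac e\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}\label{ssec:upper}

For bounded deterministic functions $u,q$ let
\[
g=\int_0^1uX\dd X+\int_0^1qX^2\dd t,\qquad\delta=\|u\|+\|q\|,\qquad\Phi_g=\one(\ell+\gamma+g\ge0).
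\]
By the It\^o isometry, Minkowski's inequality and~\eqref{eq:var}, we have $\E_bg^2\le C\delta^2$ for every drift $b$ bounded by $R$. Given the sample, $\widehat\Phi$ is of the form $\Phi_g$ with
\begin{equation}\label{eq:delta}
\delta\le(1+R)\bigl(\|\hat b_0-b_0\|+\|\hat b_1-b_1\|\bigr).
\end{equation}

\begin{prop}\label{prop:compare}
We always have $\cE(\Phi_g)\le C\delta$. Moreover:
\begin{enumerate}
\item[(i)] if $\gamma=0$ and $\|a\|>0$, then $\displaystyle\cE(\Phi_g)\le\frac{C\delta^2}{\|a\|}\log\Bigl(e+\frac{\|a\|}{\delta\vee\chi}\Bigr)$;
\item[(ii)] if in addition $a\ge0$, then $\cE(\Phi_g)\le C\delta^2/D_1$;
\item[(iii)] if $\gamma\ne0$, then $\cE(\Phi_g)\le C\min\{\delta^{3/2},\ \delta^2(1\wedge\chi)^{-9}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $\delta>0$ and put $U=\ell+\gamma$. If $\Phi_g\ne\Phi^*$, then $|U|\le|g|$. The event $\{|g|>1\}$ has probability at most $C(1\wedge\delta^2)$ under each class. On its complement we use~\eqref{eq:excess}, which gives
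\[
\cE(\Phi_g)\le\E_{\bar b}\bigl[|U|\one(|U|\le|g|)\bigr]+C(1\wedge\delta^2).
\]
This is at most $C\delta$, and the last term is dominated by each of the bounds in (i)--(iii).

Suppose that $\E_{\bar b}[P\one(|U|\le\eps)]\le\|P\|_2f(\eps)$ for $P\in\{1,g^4\}$ and all $\eps>0$, where $f(\eps)/\eps$ is nonincreasing. We split the range of $|U|$ dyadically, as in~\cite{AT}, and use $\|g^4\|_2\le C\delta^4$:
\begin{align*}
\E_{\bar b}\bigl[|U|\one(|U|\le|g|)\bigr]
&\le\delta f(\delta)+\sum_{j\ge0}\frac{2^{j+1}\delta}{(2^j\delta)^4}\,\E_{\bar b}\bigl[g^4\one(|U|\le2^{j+1}\delta)\bigr]\\
&\le\delta f(\delta)\Bigl(1+C\sum_{j\ge0}4^{-j}\Bigr)\le C\delta f(\delta).
\end{align*}
To find $f$, apply Proposition~\ref{prop:ball} to $Z=\ell/\sigma$ and $z=-\gamma/\sigma$, for which $\kappa=\chi/\sigma$.

(i) Part (c) allows $f(\eps)=C(\eps/\sigma)\log(e+\sigma/(\eps\vee\chi))$, and $\sigma\asymp\|a\|$.

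(ii) By Lemma~\ref{lem:eig}(iii), $\|a\|/\chi\le C(\|a\|/D_1)^3$. Since $D_1\le\|a\|$, the logarithm in (i) is at most $C\|a\|/D_1$.

(iii) We check that $f(\eps)=C\sqrt\eps$ and $f(\eps)=C\eps(1\wedge\chi)^{-9}$ are allowed. This is trivial for $\eps>|\gamma|/2$. For smaller $\eps$, on $\{|U|\le\eps\}$ we have $|\ell|\ge|\gamma|/2$. The event is therefore null if $\sigma=0$, and otherwise $1\le4\sigma^2Z^2/\gamma^2$ on it. Apply parts (a) and (b) with the weight $PZ^2$, which has degree at most $12$. The resulting bounds are $C\|P\|_2\,\sigma^{3/2}\sqrt\eps$ and $C\|P\|_2\,\sigma\eps(1\wedge\chi/\sigma)^{-9}$, and $\sigma\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
The event implies $|\ell|\le5\eps$. On this set, the density of the law of $X$ with respect to $\PP_{\bar b}$ is at most $\cosh(\ell/2)\le2$. Apply Proposition~\ref{prop:ball}(c) with $P=1$, and then Lemma~\ref{lem:eig}(i).
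\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:const}, \ref{thm:main} and~\ref{thm:prior}]
Write $r=r_n$. By~\eqref{eq:delta} and Lemma~\ref{lem:est}, $\E\delta^2\le Cr^2$. Hence $\E[\cE(\widehat\Phi)]\le Cr$, which proves~\eqref{eq:main} for $\Delta\le r$.

Let $\|a\|\ge\Delta>r$. The bound in Proposition~\ref{prop:compare}(i) increases with $\delta$, while its logarithmic factor is nonincreasing. Distinguishing $\delta\le r$ and $\delta>r$, and then using Lemma~\ref{lem:eig}(i), we get
\[
\E[\cE(\widehat\Phi)]\le C\,\frac{r^2+\E\delta^2}{\|a\|}\log\Bigl(e+\frac{\|a\|}{r\vee\chi}\Bigr)\le C\Psi_n(\|a\|).
\]
On $[r,\infty)$ the function $\Psi_n$ is the minimum of two decreasing functions, so $\Psi_n(\|a\|)\le\Psi_n(\Delta)$.

The bound in~\eqref{eq:ordered} follows from Proposition~\ref{prop:compare}(ii) and the bound $Cr$. The bounds in Theorem~\ref{thm:prior} follow from Proposition~\ref{prop:compare}(iii), Lemma~\ref{lem:eig}(ii) and Jensen's inequality. In Theorem~\ref{thm:const} we have $\widetilde\Phi=\Phi_g$ with $u=0$ and $q=\Delta(\bar b-(\hat b_0+\hat b_1)/2)$. Thus $\E\delta^2\le C\Delta^2/n$, and Proposition~\ref{prop:compare}(ii) applies with $D_1=\Delta/2$.
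\end{proof}

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:MR}]
We have $F\ge0$ and $F'=\psi/\omega^2$. If $\psi\ge0$, then $F$ is nondecreasing and $\int tF\ge\frac12\int F$. If $\psi<0$ and $\sup|\psi|\le\rho_0\inf|\psi|$, compare
\[
\int_0^1tF\dd t=\frac{F(1)}2+\int_0^1\frac{t^2}2|F'|\dd t\qquad\text{and}\qquad
\int_0^1F\dd t=F(1)+\int_0^1t|F'|\dd t.
\]
In both cases $D_1\ge cD/(1+\rho_0)$, and the upper bound in~\eqref{eq:ordered} applies.
\end{proof}

\subsection{Proof of the lower bounds}\label{ssec:lower}

We add to a fixed drift difference $a_*$ a hypercube of perturbations of Assouad type, cf.\ Tsybakov (2009)~\cite{Tsy}, and bound the Bayes risk directly. Let $r=r_n$ and $J=\lceil n^{1/(2s+1)}\rceil$. Fix a nonzero smooth $\phi:\R\to[0,1]$ supported in $(0,1)$ and a small $c_0\le1\wedge R$. For $\theta\in\{-1,1\}^J$ put
\[
u_k(t)=c_0r\,\phi(4Jt-J-k+1),\qquad a_\theta=a_*+\sum_{k=1}^J\theta_ku_k,\qquad(b_1,b_0)=\Bigl(\frac{a_\theta}2,-\frac{a_\theta}2\Bigr).
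\]
The $u_k$ have disjoint supports in $[1/4,1/2]$, and $\|u_k\|^2$ is of order $c_0^2r^2/J$. The perturbation $\sum\theta_ku_k$ is bounded by $r$. For small $c_0$ its H\"older seminorm is at most $L$, and so is that of every bump $c_0h^s\phi((t-t_0)/h)$. It therefore remains, for membership in $\Sigma^2$, to check that $|a_\theta|\le2R$ and that $a_*$ has seminorm at most $L$.

Since $nr^2\le J$, by~\eqref{eq:var} and Pinsker's inequality we can also choose $c_0$ so that, whenever $|a_\theta|\le2R$ for all $\theta$, changing one $\theta_k$ changes the law of $\cS_n$ by at most $1/2$ in total variation.

For all these pairs $\bar b=0$, so $\PP_{\bar b}=\W$ and
\[
\ell+\gamma=U+\sum_k\theta_kG_k,\qquad U=\gamma+\int a_*X\dd X,\qquad G_k=\int u_kX\dd X.
\]
Let $\cF=\sigma(X_t:t\le1/2)$. Note that the $G_k$ are $\cF$-measurable.

\begin{lem}\label{lem:lower}
There is a constant $K\ge1$, independent of $a_*$ and $n$, with the following property. Suppose that $|a_\theta|\le2R$ for all $\theta$, and that for some $K',w>0$, on the event $\{\sup_{t\le1/2}|X_t|\le K\}$,
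\begin{equation}\label{eq:dens}
\W\bigl(U\in I,\ \|X\|_\infty\le K'\bigm|\cF\bigr)\ge w|I|\qquad\text{for all intervals }I\subset[-Kr,Kr].
\end{equation}
Then every classifier satisfies $\max_\theta\E[\cE(\Phi)]\ge c\,wr^2$, where $c$ also depends on $K'$.
\end{lem}

\begin{proof}
Draw $\theta$ uniformly, then $\cS_n$ given $\theta$, and let $X\sim\W$ be independent of both. The supports of the $u_k$ are disjoint, so the likelihood of the sample factorizes over $k$. Thus the $\theta_k$ are independent given $\cS_n$. Let $m_k=\E[\theta_k\mid\cS_n]$. The total variation distance between the laws of $\cS_n$ given $\theta_k=1$ and given $\theta_k=-1$ equals $\E|m_k|$. Hence $\E m_k^2\le\E|m_k|\le1/2$. Put
\[
M=\sum_km_kG_k,\quad N=\sum_k(\theta_k-m_k)G_k,\quad V=\sum_kG_k^2,\quad V'=\sum_k(1-m_k^2)G_k^2.
\]
The $G_k$ are orthogonal with $\E G_k^2=\|u_k\|^2$. So $\E M^2\le Cr^2$ and $\E V'\ge cr^2$, while $\|V'\|_2\le\|V\|_2\le Cr^2$ by hypercontractivity. The Paley--Zygmund inequality gives $\PP(V'\ge cr^2)\ge c$. By Markov's inequality we can then fix $K$ so large that
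\[
\mathcal G=\Bigl\{V'\ge cr^2,\ V\le K^2r^2,\ |M|\le Kr/2,\ \sup_{t\le1/2}|X_t|\le K\Bigr\}
\]
has probability bounded below by a positive constant. This event is determined by $\cS_n$ and $\cF$.

Given $(\cS_n,X)$, the variable $N$ is centred, with second moment $V'$ and fourth moment at most $CV^2$. On $\mathcal G$, H\"older's inequality gives
\[
\E[|N|\mid\cS_n,X]\ge c\,(V')^{3/2}/V\ge c_1r
\]
for some $c_1\in(0,1]$. Since $\ell+\gamma=U+M+N$,
\[
2|\ell+\gamma|\,\one(\Phi\ne\Phi^*)=|U+M+N|-(2\Phi-1)(U+M+N).
\]
The conditional mean of this nonnegative variable given $(\cS_n,X)$ is at least $\E[|N|\mid\cS_n,X]-2|U+M|$. It is therefore at least $c_1r/2$ on $\mathcal G\cap\{|U+M|\le c_1r/4\}$. By~\eqref{eq:excess} and $\sinh x\ge x$, the average of $\E[\cE(\Phi)]$ over $\theta$ is at least
\[
c\,e^{-(RK')^2/2}\,r\;\PP\bigl(\mathcal G,\ |U+M|\le c_1r/4,\ \|X\|_\infty\le K'\bigr).
\]
Condition on $\cS_n$ and $\cF$, and apply~\eqref{eq:dens} to the interval of length $c_1r/2$ centred at $-M$. The last probability is then at least $c\,wr$.
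\end{proof}

To verify~\eqref{eq:dens}, write $X_t=(2-2t)X_{1/2}+(2t-1)y+B_t$ on $[1/2,1]$. Given $\cF$, the endpoint $y=X_1\sim\mathcal N(X_{1/2},1/2)$ and the Brownian bridge $B$ are independent. We obtain the following criterion.

\begin{itemize}
\item[$(*)$] Fix a set of bridges of positive probability on which $\|B\|_\infty\le C$. Suppose that, for $B$ in this set and $\sup_{t\le1/2}|X_t|\le K$, the map $y\mapsto U$ is $\Lambda$-Lipschitz on an interval $[0,y_0]$ with $y_0\le C$, and that its image covers $[-Kr,Kr]$. Then~\eqref{eq:dens} holds with $w=c/\Lambda$ and $K'\le C$.
\end{itemize}
Indeed, the preimage of $I$ has measure at least $|I|/\Lambda$, and the density of $y$ is bounded below on $[0,y_0]$. Unless stated otherwise, we use the set $\{\|B\|_\infty\le1\}$. For smooth $a_*$, It\^o's formula gives
\begin{equation}\label{eq:ito}
U=\gamma+\frac{a_*(1)}2\,y^2-\frac12\int a_*'X^2\dd t-\frac12\int a_*\dd t.
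\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
\emph{A constant difference.} Take $a_*=2\beta$ with $2Kr\le\beta\le R-r$. All pairs lie in $\Sigma^2$, and they satisfy $a_\theta\ge0$, $\|a_\theta\|\ge\sqrt2\beta-r$ and $\int ta_\theta\ge\beta-r$. Here $U=\beta(y^2-1)$, so $(*)$ holds with $y_0=2$ and $\Lambda=4\beta$. Lemma~\ref{lem:lower} gives the lower bound $cr^2/\beta$. The choice $\beta=d+2Kr$ proves~\eqref{eq:ordered}. The choice $\beta=\Delta/\sqrt2+2Kr$ gives
\[
\cM_n(\cB(\Delta))\ge\frac{cr^2}{\Delta\vee r}.
\]
Both choices are admissible with $C_0=\sqrt2(2K+1)$. This proves~\eqref{eq:main} when $\Theta:=(\Delta/r)\wedge(1/\Delta)$ is at most a constant.

\emph{A narrow bump.} Now let $\Theta$ exceed a sufficiently large constant. Take $a_*(t)=c_0h^s\phi((t-1+h)/h)$, with $h$ determined by $\varrho:=(\int a_*^2)^{1/2}=2\Delta$. Then $h=C\Delta^{2/(2s+1)}\le1/4$. Since $\|a_\theta\|\ge\|a_*\|\ge\Delta$, all pairs lie in $\cB(\Delta)$. With $X'_t=X_t-X_{1-h}$ for $t\ge1-h$,
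\[
U=X_{1-h}\,\zeta+\zeta',\qquad\zeta=\int a_*\dd X'\sim\mathcal N(0,\varrho^2),\qquad\zeta'=\int a_*X'\dd X'.
\]
We have $\E\zeta'^2\le h\varrho^2$. By Chebyshev's and Doob's inequalities, the event $\mathcal H=\{|\zeta'|\le\varrho h^{1/4},\ \|X'\|_\infty\le1\}$ has probability at least $1-2\sqrt h$.

Put $\upsilon=h^{1/4}+Kr/\varrho$, so that $\upsilon\le C\Theta^{-1/(4s+2)}$. On $\mathcal H\cap\{|\zeta|\ge\varrho\upsilon\}$, the set $\{x:x\zeta+\zeta'\in I\}$ is an interval of length $|I|/|\zeta|$ contained in $[-1,1]$. Given $\cF$, the variable $X_{1-h}$, the process $X'$ and the bridge of $X$ over $[1/2,1-h]$ are independent. If $|X_{1/2}|\le K$, the density of $X_{1-h}$ is at least $c$ on $[-1,1]$. The bridge is bounded by $1$ with probability at least $c$. So~\eqref{eq:dens} holds with $K'=K+2$ and
\[
w=c\,\E\Bigl[\frac{\one_{\mathcal H}\one(|\zeta|\ge\varrho\upsilon)}{|\zeta|}\Bigr]
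\ge\frac c\varrho\Bigl(c\log\frac1\upsilon-\frac{2\sqrt h}\upsilon\Bigr)\ge\frac{c\log\Theta}\Delta,
\]
where we used $\sqrt h\le\upsilon$. Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:MR}]
Take $a_*(t)=R(1+t)/2$. For $s>1$ we have $rJ\to0$. So for large $n$ the pairs lie in $\Sigma^2$ and satisfy $a_\theta\ge0$, $\int a_\theta\ge R/2$ and $\psi=a_\theta'\ge R/2-CrJ\ge0$. By~\eqref{eq:ito}, $U=\frac R2y^2-\frac R4\int X^2\dd t-\frac{3R}8$. Since $\int X^2\dd t\le y^2+C$, criterion $(*)$ holds with $\Lambda=C$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:prior}]
Exchanging the labels if necessary, assume $\gamma>0$, and let $n$ be large. For $a_*=-R$ we have $U=\gamma-\frac R2(y^2-1)$. Then $(*)$ holds with $\Lambda=C$, which gives the bound $cr^2$.

If $\gamma\le R$, take $a_*(t)=2\gamma-2r(2-t)$. Then $0\le a_\theta\le2R$ and $a_*'=2r$, so the pairs lie in $\Sigma^2$. By~\eqref{eq:ito},
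\[
U=(\gamma-r)y^2-r\int X^2\dd t+\tfrac32r.
\]
In $(*)$ use the bridges with $\int B^2\ge K_1$ and $\|B\|_\infty\le K_2$. Choose $K_1$ so large that $\int X^2\dd t\ge K+2$ at $y=0$, and then $K_2$ so large that the set has positive probability. Then $U\le-Kr$ at $y=0$. For $y\in[0,1]$, both $\int X^2\dd t$ and its derivative in $y$ are bounded by $C$. Hence $U\ge Kr$ at $y_0=C\sqrt r$ for a suitable $C$, and $|\partial_yU|\le C\sqrt r$ on $[0,y_0]$. So $w=c/\sqrt r$, and Lemma~\ref{lem:lower} gives $cr^{3/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:const}]
Consider the two pairs in $\cB_{\rm c}(\Delta)$ with $\bar b=0$ and $\bar b=\vartheta:=c_1/\sqrt n$. Choose $c_1\le0.01\wedge R/2$ so small that, by~\eqref{eq:var}, the two laws of $\cS_n$ are at total variation distance at most $1/2$. The event
\[
\Bigl\{\sup_t|X_t-tX_1|\le0.01,\ X_1>0,\ 0.2\,\vartheta\le X_1^2-1\le0.4\,\vartheta\Bigr\}
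\]
has Wiener measure at least $c\vartheta$, because the bridge is independent of $X_1$. On this event $\int X^2\dd t\ge0.3$. Hence $\ell\ge0.1\Delta\vartheta$ for the first pair and $\ell\le-0.1\Delta\vartheta$ for the second. The density $p_{\bar b}$ and the exponential factor in~\eqref{eq:excess} are bounded below there. So the two excess risks of any fixed rule sum to at least $c\Delta\vartheta^2$. Integrating against the minimum of the two laws of $\cS_n$ gives $\cM_n(\cB_{\rm c}(\Delta))\ge c\Delta/n$.
\end{proof}

\section{Appendix}

We combine projection least squares, in the spirit of Comte and Genon-Catalot (2020)~\cite{CGC}, with hold-out selection, cf.\ Wegkamp (2003)~\cite{Weg}.

\begin{proof}[Proof of Lemmas~\ref{lem:estconst} and~\ref{lem:est}]
Condition on the labels, and consider $N$ paths $X^{(k)}$ with a common drift $b$ and driving Brownian motions $W^{(k)}$. For a class with fewer than two paths we use the estimator $0$. Write $v=v_b$ and
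\[
\hat v(t)=\frac1N\sum_k(X^{(k)}_t)^2,\qquad\tilde v(t)=\hat v(t)\vee e^{-2R}t,\qquad
\Lambda(u)=\frac1N\sum_k\int uX^{(k)}\dd X^{(k)}.
\]
Then $\Lambda(u)=\int ub\hat v+\nu(u)$, where $\nu(u)=N^{-1}\sum_k\int uX^{(k)}\dd W^{(k)}$. By~\eqref{eq:var} and Gaussianity,
\begin{equation}\label{eq:mom}
\E\nu(u)^2\le\frac{C\|u\|^2}N,\qquad\E(\hat v-v)^2(t)\le\frac{Ct^2}N,\qquad|\hat v-\tilde v|\le|\hat v-v|,\qquad\E\tilde v(t)\le Ct.
\end{equation}

\emph{A fixed space.} Let $S_j$ be the space of polynomials of degree less than $2^j$, with a $\|\cdot\|$-orthonormal basis $(e_l)$. Define $f_j\in S_j$ by $\int uf_j\tilde v=\Lambda(u)$ for all $u\in S_j$. For a deterministic $f\in S_j$ and $u=f_j-f$,
\[
\int u^2\tilde v=\int u(b-f)\tilde v+\int ub(\hat v-\tilde v)+\nu(u).
\]
Since $\int u^2\tilde v\ge e^{-2R}\|u\|^2$, Cauchy--Schwarz gives
\[
\|u\|^2\le C\Bigl(\int(b-f)^2\tilde v+\int\frac{(\hat v-v)^2(t)}t\dd t+\sum_l\nu(e_l)^2\Bigr).
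\]
Let $\hat f_j$ be $f_j$ truncated to $[-R,R]$. Truncation does not increase the distance to $b$, so~\eqref{eq:mom} yields
\begin{equation}\label{eq:sieve}
\E\|\hat f_j-b\|^2\le C\Bigl(\inf_{f\in S_j}\|f-b\|^2+\frac{2^j}N\Bigr).
\end{equation}
For constant $b$ and $j=0$, the right side is $C/N$. For $b\in\Sigma$, the infimum is at most $C2^{-2js}$ by Jackson's theorem~\cite[Chapter~7]{DL}.

\emph{Selection.} Compute $\hat f_j$, $0\le j\le\log_2N$, from one half of the paths. Using the other half, let $\hat\jmath$ minimize $\mathcal L(\hat f_j)$, where $\mathcal L(f)=\int f^2\hat v-2\Lambda(f)$. Given the first half,
\[
\mathcal L(\hat f_j)-\mathcal L(b)=\int(\hat f_j-b)^2\hat v-2\nu(\hat f_j-b)
\]
has mean $d_j^2:=\int(\hat f_j-b)^2v$ and variance at most $C(d_j^4+d_j^2)/N\le Cd_j^2/N$. Write it as $d_j^2+d_j\zeta_j$, with $\zeta_j=0$ if $d_j=0$, and put $\zeta=\max_j|\zeta_j|$. Then $\E\zeta^2\le C(\log N)/N$. Minimality gives $d_{\hat\jmath}^2-d_j^2\le\zeta(d_{\hat\jmath}+d_j)$, so $d_{\hat\jmath}\le d_j+\zeta$ for every $j$. Taking $2^j\asymp N^{1/(2s+1)}$ in~\eqref{eq:sieve}, we obtain
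\[
\E\|\hat f_{\hat\jmath}-b\|^2\le CN^{-2s/(2s+1)}.
\]
Finally, each class size $N$ is binomial, so $\E(N+1)^{-1}\le C/n$. Averaging over the labels with Jensen's inequality proves both lemmas.
\end{proof}

\end{document}
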